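\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Diff}{{\rm Diff}}

\begin{document}

\title[Mapping class groups of rational homology spheres]{Infinitely generated mapping class groups of rational homology $4$-spheres with finite fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be the $S^2$-bundle over $\RP^2$ whose total space is spin. It is a rational homology $4$-sphere with fundamental group of order two. We prove that a finite index subgroup of the smooth mapping class group of $Q$ surjects onto a free abelian group of countably infinite rank. Thus an irreducible closed $4$-manifold with finite fundamental group can have a mapping class group which is not finitely generated. The mapping classes arise from symmetries of symplectic manifolds by surgery on a loop, and they are detected by Real families Seiberg--Witten invariants of the double cover.
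\end{abstract}

\maketitle

\section{Introduction}

In high dimensions, a finite fundamental group forces strong finiteness properties on the diffeomorphism group. If $M$ is a closed smooth manifold of even dimension at least $6$ and $\pi_1(M)$ is finite, then the mapping class group $\pi_0(\Diff(M))$ and all the higher homotopy groups of $\Diff(M)$ are finitely generated \cite{bkk}. Gauge theory shows that dimension $4$ is different.

\begin{itemize}
\item Baraglia proved that $\pi_1(\Diff(K3))$ has a free abelian summand of infinite rank \cite{bar1}. Lin extended this to many other complex surfaces \cite{lin}.
\item Building on work of Ruberman \cite{rub1,rub2}, Baraglia \cite{bar2} and Konno \cite{kon} found simply-connected $4$-manifolds whose mapping class groups are not finitely generated. These manifolds, like the further examples in \cite{bar4}, are non-trivial connected sums with large second Betti number.
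\item Baraglia--Konno found exotic diffeomorphisms of irreducible $4$-manifolds \cite{bako}. Kang--Park--Taniguchi found them on $S^4$ and on $K3$, using a single $\Z_2$-valued invariant \cite{kpt}.
\end{itemize}

These results leave open whether finite generation of the mapping class group can fail for an irreducible $4$-manifold with finite fundamental group, or for a small one. Here a closed $4$-manifold is {\em irreducible} if every connected sum decomposition has a homotopy sphere as one of its two summands. (With infinite fundamental group it fails already for $S^1 \times S^3$ \cite{buga}.)

Let
\[
Q = (S^2 \times S^2)/\Z_2,
\]
where $\Z_2$ acts by the antipodal map on the first factor and by a reflection on the second. This is the $S^2$-bundle over $\RP^2$ with spin total space. Our main result is as follows.

\begin{theorem}\label{thm:main}
A finite index subgroup of $\pi_0(\Diff(Q))$ surjects onto a free abelian group of countably infinite rank. In particular, the mapping class group of $Q$ is not finitely generated.
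\end{theorem}

We have $\pi_1(Q) = \Z_2$ and $b_2(Q) = 0$, so $Q$ is irreducible. To our knowledge it is the first closed irreducible $4$-manifold with finite fundamental group whose mapping class group is known not to be finitely generated. Among closed orientable $4$-manifolds, only a homotopy sphere could have the same Betti numbers and a smaller fundamental group. The manifold $Q$ is the first member of an infinite sequence of examples.

\begin{theorem}\label{thm:mainn}
For each odd $n \ge 1$ there is a smooth irreducible rational homology $4$-sphere $Q_n$ with $\pi_1(Q_n) \cong \Z_{2n}$, such that a finite index subgroup of $\pi_0(\Diff(Q_n))$ surjects onto a free abelian group of countably infinite rank. One can take $Q_1 = Q$.
\end{theorem}

The product of two unit round metrics descends to an Einstein metric $g_Q$ on $Q$ with non-negative sectional curvature. Our invariants also give the following.

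\begin{corollary}\label{cor:psc}
The $\Diff(Q)$-orbit of $g_Q$ meets infinitely many path components of the space of metrics of non-negative scalar curvature on $Q$. Hence the spaces of metrics on $Q$ of positive scalar curvature, of positive Ricci curvature and of non-negative sectional curvature each have infinitely many path components.
\end{corollary}

Our method needs a double cover. It does not decide whether a simply-connected irreducible $4$-manifold, such as $K3$, can have an infinitely generated mapping class group.

Since $b^+(Q_n) = 0$, we do not use the ordinary Seiberg--Witten equations of $Q_n$. We work on the double cover $X$ and count solutions which are fixed by the composition of the covering involution with charge conjugation. These are the Real solutions of Tian--Wang \cite{tiwa}, or equivalently Nakamura's ${\rm Pin}^-(2)$-monopoles \cite{nak1,nak2}. See \cite{miy,bar3} for other applications of this theory. The intersection form of $X$ has signature $(1,1)$. For every Real spin$^c$-structure $\s$ with $c_1(\s) \neq 0$ and $c_1(\s)^2 = 0$, the Real moduli space has expected dimension $-1$. Counting solutions in $1$-parameter families, as Ruberman did for the ordinary equations, gives a homomorphism
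\[
sw : \mathcal{T}(X) \to \bigoplus_{\s} \Z_2,
\]
where $\mathcal{T}(X)$ is a finite index subgroup of $\pi_0(\Diff(Q_n))$. As in \cite{bar2,kon}, infinite generation follows once we have non-zero invariants for classes $c_1(\s)$ of arbitrarily large divisibility.

The usual source of diffeomorphisms with non-zero invariants is an exotic smooth structure which dissolves after connected sum with $S^2 \times S^2$ or $\mathbb{CP}^2$. There is no room for such a summand in $Q_n$. We use surgery on a homologically essential loop instead. For each fibred knot $K$ we construct a manifold $Y_K$ with $b_1(Y_K) = 1$, whose double cover $\widetilde{Y}_K$ is symplectic. It contains a loop $\gamma$ with two framings, and surgery on $\gamma$ produces two rational homology spheres $Q_K^0, Q_K^1$. If $K$ is positive amphichiral, then $Y_K$ has a diffeomorphism $\iota$ which reverses $\gamma$ and induces diffeomorphisms $\iota^0, \iota^1$ of $Q_K^0, Q_K^1$. The proof rests on two facts. The first is a surgery formula (Theorem \ref{thm:surg}):
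\[
sw_{\s^0}(\iota^0) + sw_{\s^1}(\iota^1) = SW(\widetilde{Y}_K, \s) \pmod 2,
\]
where the right hand side is the Real Seiberg--Witten invariant. It equals $1$ for the canonical spin$^c$-structure. The second is that for suitable knots $K$ of arbitrarily large genus, {\em both} $Q_K^0$ and $Q_K^1$ are diffeomorphic to $Q_n$ (Theorem \ref{thm:std}).

The effect of surgery on a loop on Seiberg--Witten moduli spaces was studied by Ozsv\'ath--Szab\'o \cite{ozsz} and, in families, by Qiu \cite{qiu}. In particular Qiu treats monodromy which reverses a null-homologous loop. We use the same gluing argument. The new point is the comparison of the two framings of an essential loop. The second fact is related to the standardness of Scharlemann's manifolds \cite{akb1,akb2,tan}, and to the work of Naylor--Schwartz on Gluck twists arising from knots of unknotting number one \cite{nasc}. We give a direct proof.

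The paper is organised as follows. In \textsection \ref{sec:sw} we define the invariants, establish their formal properties and prove the surgery formula. In \textsection \ref{sec:con} we construct the manifolds $Y_K$, identify the results of surgery on $\gamma$, compute the invariants and deduce the results stated above.

\section{The Real families Seiberg--Witten invariant}\label{sec:sw}

Let $X$ be a closed, connected, oriented smooth $4$-manifold and let $\sigma$ be a free orientation preserving involution of $X$. All metrics will be $\sigma$-invariant. A {\em Real spin$^c$-structure} $\s$ is a spin$^c$-structure together with an antilinear isometric lift $\tilde\sigma$ of $\sigma$ to the spinor bundles, which is compatible with Clifford multiplication and satisfies $\tilde\sigma^2 = 1$. For a self-dual $2$-form $\eta$ with $\sigma^*\eta = -\eta$, we consider the Seiberg--Witten equations
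\[
D_A \psi = 0, \qquad F_A^+ + i\eta = q(\psi)
\]
for pairs $(A,\psi)$ preserved by $\tilde\sigma$. Here $F_A$ is the curvature on the determinant line and $q$ is the usual quadratic map. The {\em Real moduli space} is the set of such solutions modulo {\em Real gauge transformations}, that is, maps $u : X \to S^1$ with $u \circ \sigma = \bar u$.

We use the following standard facts \cite{nak1,nak2,tiwa,bar3}. The Real moduli space is compact. For generic $\eta$ it is cut out transversally at the irreducible solutions, and there it has dimension
\begin{equation}\label{equ:dim}
\frac{c_1(\s)^2 - {\rm sign}(X)}{8} + b_1(X)^{-\sigma} - b^+(X)^{-\sigma}.
\end{equation}
The superscript $-\sigma$ indicates the dimension of the $-1$-eigenspace. The corresponding statements hold for compact families of metrics and perturbations.

Throughout this section we assume:
\begin{itemize}
\item[(A1)] $b^+(X) = b^-(X) = 1$ and $\sigma$ acts as $-1$ on $H^2(X;\R)$.
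\item[(A2)] $H^1(X;\Z)$ is a free module over the group ring of $\langle \sigma \rangle$. The torsion subgroup of $H_1(X;\Z)$ has odd order and $\sigma$ acts trivially on it.
\end{itemize}
From now on $c_1(\s)$ denotes the Chern class in $H^2(X;\R)$.

\begin{lemma}\label{lem:unique}
A Real spin$^c$-structure $\s$ on $X$ is determined up to isomorphism by $c_1(\s)$.
\end{lemma}
\begin{proof}
Two Real spin$^c$-structures with the same Chern class differ by a Real line bundle $L$ whose integral Chern class $t$ is torsion. We have $\sigma^* t = -t$ because $L$ is Real, and $\sigma^* t = t$ by (A2). Since $t$ has odd order, $t = 0$.

A Real structure on the trivial line bundle is given by complex conjugation followed by a $\sigma$-invariant map $u : X \to S^1$. Changing the trivialisation by $v : X \to S^1$ multiplies $u$ by $v \cdot (v \circ \sigma)$. By (A2), every invariant class in $H^1(X;\Z)$ has the form $a + \sigma^* a$, so we may assume that $u = e^{i\phi}$. Then $\phi \circ \sigma - \phi$ is constant and anti-invariant, hence zero. Taking $v = e^{-i\phi/2}$ shows that $L$ is trivial as a Real line bundle.
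\end{proof}

Let $\mathcal{S}(X)$ be the set of isomorphism classes of Real spin$^c$-structures with $c_1(\s) \neq 0$ and $c_1(\s)^2 = 0$. For $\s \in \mathcal{S}(X)$ the dimension (\ref{equ:dim}) equals $b_1(X)/2 - 1$. A non-zero class of square zero is never anti-self-dual. So for each metric $g$ there is a unique self-dual harmonic form $\omega_g$ of unit $L^2$-norm with $c_1(\s) \cdot [\omega_g] > 0$. We call the pair $(g,\eta)$ {\em admissible} if
\[
2\pi c_1(\s) \cdot [\omega_g] - \int_X \eta \wedge \omega_g > 0.
\]
There are no reducible solutions for an admissible pair. The space of admissible pairs is contractible and contains all pairs $(g,0)$.

If $b_1(X) = 2$, then the Real moduli space of a generic admissible pair is a finite set. The parity of its cardinality is independent of the pair. We denote it by $SW(X,\s) \in \Z_2$.

Suppose instead that $b_1(X) = 0$. Let $\mathcal{T}(X)$ be the group of equivariant isotopy classes of $\sigma$-equivariant diffeomorphisms of $X$ which act trivially on $H^2(X;\R)$. Such a diffeomorphism preserves the orientation and the set of admissible pairs. By Lemma \ref{lem:unique} it also preserves every $\s \in \mathcal{S}(X)$.

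\begin{definition}
Let $b_1(X) = 0$, $\s \in \mathcal{S}(X)$ and $[f] \in \mathcal{T}(X)$. Choose a generic admissible pair $p_0$, so that its Real moduli space is empty. Choose a generic path $\{p_t\}_{t \in [0,1]}$ of admissible pairs with $p_1 = f^* p_0$. We define $sw_\s(f) \in \Z_2$ to be the parity of the total number of points in the Real moduli spaces of the pairs $p_t$.
\end{definition}

This is the Real families Seiberg--Witten invariant of the mapping torus of $f$.

\begin{theorem}\label{thm:hom}
Suppose that $b_1(X) = 0$. The invariants $sw_\s$ are well defined and combine to give a homomorphism
\[
sw : \mathcal{T}(X) \to \bigoplus_{\s \in \mathcal{S}(X)} \Z_2.
\]
If $f_1^* g$ and $f_2^* g$ can be joined by a path of invariant metrics of non-negative scalar curvature, then $sw(f_1) = sw(f_2)$.
\end{theorem}
\begin{proof}
For generic admissible pairs $p,p'$, let $N(p,p') \in \Z_2$ be the number of solutions along a generic admissible path from $p$ to $p'$. Any two such paths are homotopic, so $N(p,p')$ is independent of the path by the usual cobordism argument. Clearly
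\[
N(p,p'') = N(p,p') + N(p',p''), \qquad N(f^*p, f^*p') = N(p,p').
\]
It follows that $N(p, f^*p)$ is independent of $p$ and additive in $f$. If $f_t$ is an equivariant isotopy, then there are no solutions along the path $f_t^* p$. So $sw_\s$ is a homomorphism on $\mathcal{T}(X)$.

Fix $f$ and a path of metrics $g_t$ from $g_0$ to $f^* g_0$. For a solution with parameters $(g_t,0)$, the Weitzenb\"ock formula bounds $\| F_A^+ \|_{L^2}$ independently of $t$ and $\s$. This bounds the self-dual part of $c_1(\s)$. Since $c_1(\s)^2 = 0$, the anti-self-dual part has the same norm. So $c_1(\s)$ lies in a bounded subset of a lattice. By Lemma \ref{lem:unique}, for all but finitely many $\s$ there are no solutions along the path $(g_t,0)$, and then $sw_\s(f) = 0$.

For the last statement, note that $g$ itself has non-negative scalar curvature. For any such metric the Weitzenb\"ock formula shows that all unperturbed solutions are reducible, so there are none. Taking $p = (g,0)$, we get $sw_\s(f_1) + sw_\s(f_2) = N(f_1^*p, f_2^*p) = 0$.
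\end{proof}

\begin{theorem}\label{thm:int}
Suppose that $b_1(X) = 0$. There is a finite index subgroup $\mathcal{T}'(X) \subseteq \mathcal{T}(X)$ on which $sw$ is the mod $2$ reduction of a homomorphism
\[
\mathcal{T}'(X) \to \bigoplus_{\s \in \mathcal{S}(X)} \Z.
\]
\end{theorem}
\begin{proof}
Let $\s$ be a Real spin$^c$-structure with $c_1(\s)^2 = 0$. The Dirac operator restricted to Real spinors is a real Fredholm operator $D_R$ of index zero. Its determinant line has two orientations over the contractible space of metrics and Real connections. The Real gauge group has two components, which contain the constants $\pm 1$. It preserves both orientations because the index is even. Hence $\mathcal{T}(X)$ acts on the two orientations through a homomorphism $o_\s : \mathcal{T}(X) \to \Z_2$.

For $\s \in \mathcal{S}(X)$, the linearised equations with gauge fixing are linearly homotopic to the sum of $D_R$ and the operator $d^* + d^+$ on anti-invariant forms. The latter is injective, and its cokernel is spanned by $\omega_g$. So an orientation of $\det D_R$ orients the Real moduli spaces over all paths, and $N(p,p')$ lifts to a signed count. This count is preserved by $f^*$ when $o_\s(f) = 0$. The proof of Theorem \ref{thm:hom} now gives the required homomorphism on
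\[
\mathcal{T}'(X) = \bigcap_{\s \in \mathcal{S}(X)} \ker(o_\s).
\]

It remains to show that this subgroup has finite index. There are two isotropic lines in $H^2(X;\R)$. The Real spin$^c$-structures with Chern class on one of these lines, if there are any, form a progression $\{ \s_0 \otimes L^k \}_{k \in \Z}$ for some Real line bundle $L$. Given $f$, extend $\s_0$ and $L$ over the mapping torus $E$ of $f$. Twist the family of Dirac operators by a Real vector bundle on $E$, and take the first Stiefel--Whitney class of the index of $D_R$. This defines an additive map $KR(E) \to \Z_2$ which sends $L^k$ to $o_{\s_0 \otimes L^k}(f)$. Since $E/\sigma$ is a $5$-manifold, $E$ is covered by six invariant open sets on each of which $L$ is trivial. So $(L-1)^6 = 0$ in $KR(E)$. It follows that each $o_{\s_0 \otimes L^k}$ is a linear combination of the six homomorphisms with $0 \le k \le 5$. Thus $\mathcal{T}'(X)$ has index at most $2^{12}$.
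\end{proof}

We turn to the surgery formula. Let $(\widetilde{Y},\sigma)$ satisfy (A1) and (A2), with $b_1(\widetilde{Y}) = 2$. Let $\gamma \subset \widetilde{Y}$ be an embedded loop, with a tubular neighbourhood $U = S^1 \times D^3$ disjoint from $\sigma U$. Let $\iota$ be an equivariant diffeomorphism of $\widetilde{Y}$ which acts trivially on $H^2(\widetilde{Y};\R)$. We assume:
\begin{itemize}
\item[(B1)] $\gamma$ and $\sigma\gamma$ span $H_1(\widetilde{Y};\R)$, and some Real gauge transformation has degree one on $\gamma$.
\item[(B2)] $\iota$ preserves $U$ and acts on it by $\rho(x,v) = (-x,Rv)$, where $S^1 = \R/2\pi\Z$ and $R = {\rm diag}(-1,1,1)$.
\end{itemize}
Let ${\rm Rot}_x$ be the rotation of the first two coordinates of $\R^3$ through the angle $x$. The two framings of $\gamma$ are given by the parametrisations $(x,v) \mapsto (x, {\rm Rot}_{\epsilon x} v)$ of $U$, for $\epsilon = 0,1$. Since $R \, {\rm Rot}_x = {\rm Rot}_{-x} R$, the map $\iota|_U$ is given by the same formula $\rho$ in both.

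Let $X^\epsilon$ be obtained from $\widetilde{Y}$ by replacing $U$ with $D^2 \times S^2$ according to the framing $\epsilon$, and doing the corresponding surgery on $\sigma U$. Then $\sigma$ extends to a free involution of $X^\epsilon$. By (B1) we have $b_1(X^\epsilon) = 0$. Restriction to the complement of $U \cup \sigma U$ identifies $H^2(X^\epsilon;\R)$ with $H^2(\widetilde{Y};\R)$, so $X^\epsilon$ satisfies (A1). The map $\rho$ extends from $S^1 \times S^2$ to $D^2 \times S^2$ as $(w,v) \mapsto (\bar w, Rv)$. So $\iota$ induces an equivariant diffeomorphism $\iota^\epsilon$ of $X^\epsilon$, which acts trivially on $H^2(X^\epsilon;\R)$.

Any $\s \in \mathcal{S}(\widetilde{Y})$ is trivial on $\partial U$, so it extends over $D^2 \times S^2$. By (B1), every homotopy class of gauge transformations on $\partial U$ is the restriction of a Real gauge transformation. So the extension is unique up to isomorphism. We denote it by $\s^\epsilon$.

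\begin{theorem}\label{thm:surg}
Suppose in addition that $X^0$ and $X^1$ satisfy {\rm (A2)}. Then for every $\s \in \mathcal{S}(\widetilde{Y})$,
\[
sw_{\s^0}(\iota^0) + sw_{\s^1}(\iota^1) = SW(\widetilde{Y},\s).
\]
\end{theorem}
\begin{proof}
We first define two numbers $n_0,n_1 \in \Z_2$ whose sum is $SW(\widetilde{Y},\s)$. We then show that $sw_{\s^\epsilon}(\iota^\epsilon) = n_\epsilon$.

Let $\mathfrak{t}_\epsilon$ be the spin structure on $U$ whose restriction to $\partial U$ extends over $D^2 \times S^2 \subset X^\epsilon$. Then $\mathfrak{t}_0,\mathfrak{t}_1$ are the two spin structures on $U$, and $\rho$ preserves each of them. Write $\s|_U = \mathfrak{t}_\epsilon \otimes L_\epsilon$. A spin$^c$-connection $A$ induces a connection on $L_\epsilon$. Let $h_\epsilon(A) \in U(1)$ be its holonomy around $\gamma$. This is gauge invariant. The two spin structures differ by a flat line bundle with holonomy $-1$, and $\iota$ reverses $\gamma$. Therefore
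\begin{equation}\label{equ:hol}
h_1(A) = -h_0(A), \qquad h_\epsilon(\iota^* A) = \overline{h_\epsilon(A)}.
\end{equation}

Take a generic path $p_t$ of admissible pairs on $\widetilde{Y}$ with $p_1 = \iota^* p_0$. The union of the Real moduli spaces of the $p_t$ is a compact $1$-manifold. Identifying its boundary points over $t=0$ and $t=1$ by $\iota^*$ gives a closed $1$-manifold $\mathcal{M}$. By (\ref{equ:hol}), the pair $(t,h_\epsilon)$ defines a map from $\mathcal{M}$ to the Klein bottle
\[
\mathcal{K} = ([0,1] \times U(1)) / (0,w) \sim (1,\bar w).
\]
Let $C_\pm \subset \mathcal{K}$ be the circles $\{ w = \pm 1\}$. Define $n_\epsilon$ to be the mod $2$ intersection number of $(t,h_\epsilon)$ with $C_+$. By cobordism it does not depend on $p_0$ or on the path. By (\ref{equ:hol}), $n_1$ is also the intersection number of $(t,h_0)$ with $C_-$. Now the mod $2$ boundary of the $2$-chain $\{ {\rm Im}\, w \ge 0 \}$ in $\mathcal{K}$ is the sum of $C_+$, $C_-$ and the fibre $\{t = 0\}$. Hence $n_0 + n_1$ is the intersection number of $(t,h_0)$ with a fibre. This is $SW(\widetilde{Y},\s)$.

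Now fix $\epsilon$ and parametrise $U$ by the framing $\epsilon$. Let $W$ be the complement of $U \cup \sigma U$, with two cylindrical ends modelled on the standard product metric on $S^1 \times S^2$. Then $\widetilde{Y}$ is obtained from $W$ by attaching two copies of $S^1 \times D^3$, and $X^\epsilon$ is obtained by attaching two copies of $D^2 \times S^2$. Give these caps $\rho$-invariant metrics of positive scalar curvature with cylindrical ends. The involution $\sigma$ exchanges the two necks and the two caps. On their union, Real configurations and Real gauge transformations are therefore the same as ordinary ones on a single neck and cap. So the ordinary compactness and gluing theory for necks with a Morse--Bott critical set \cite[\textsection\textsection 4.2--4.5]{nic} applies, as it does in \cite{ozsz,qiu}. We check its hypotheses.

Since $S^1 \times S^2$ has positive scalar curvature, its critical set consists of the flat connections with zero spinor, and their Dirac operators are invertible. This set is a Morse--Bott circle, which $h_\epsilon$ identifies with $U(1)$. The spin$^c$-structure is torsion, so the Chern--Simons--Dirac functional is gauge invariant, and it is constant on the critical set. So every finite energy solution on the cylinder is stationary, and no breaking of trajectories occurs.

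On each cap, every finite energy solution is flat with zero spinor. These solutions are unobstructed, because the Dirac operators are invertible and there are no $L^2$ harmonic self-dual forms. Their stabiliser $U(1)$ equals that of their limit, so there is no gluing parameter. For $S^1 \times D^3$ the moduli space is a circle, which the limit map sends diffeomorphically to the critical circle. For $D^2 \times S^2$ it is a single point. By the definition of $\mathfrak{t}_\epsilon$, the limit of this point is $1 \in U(1)$.

On $W$, choose a path of pairs $(g_t,\eta_t)$ with $(g_1,\eta_1) = \iota^*(g_0,\eta_0)$, where $\eta_t$ is small and compactly supported. The space of $L^2$ harmonic $2$-forms on $W$ is identified with $H^2(\widetilde{Y};\R)$. So $c_1(\s)$ has non-zero self-dual part on $W$, and there are no reducible solutions. The harmonic forms on $\widetilde{Y}$ and $X^\epsilon$ converge to those of $W$ as the necks grow. So for long necks the induced pairs on $\widetilde{Y}$ and $X^\epsilon$ are admissible. Let $\mathcal{M}_W$ be the union over $t$ of the moduli spaces of finite energy Real solutions on $W$. Let $h_\infty : \mathcal{M}_W \to U(1)$ be the limit on the end corresponding to $\gamma$. All solutions are irreducible. So for generic $\eta_t$, the space $\mathcal{M}_W$ is a transversally cut out compact $1$-manifold, and $1$ is a regular value of $h_\infty$ which is not attained on the boundary.

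For long necks, the gluing theorem identifies each parametrised moduli space with the fibre product, over $U(1)$, of $\mathcal{M}_W$ and the moduli space of the cap. The glued solutions are regular. For $X^\epsilon$ this fibre product is $h_\infty^{-1}(1)$. All of these solutions belong to $\s^\epsilon$, since that extension is unique. So
\[
sw_{\s^\epsilon}(\iota^\epsilon) = \# h_\infty^{-1}(1) \pmod 2.
\]
For $\widetilde{Y}$ the fibre product is $\mathcal{M}_W$ itself. Under this identification, $h_\epsilon$ converges uniformly to $h_\infty$ as the necks grow. So $n_\epsilon = \# h_\infty^{-1}(1) \pmod 2$ as well.
\end{proof}

\section{The knot surgery families}\label{sec:con}

Fix an odd integer $n \ge 1$. Let $T^3$ have coordinates $x,y,z \in \R/2\pi\Z$. Define a free orientation preserving involution of $T^3 \times [-1,1]$ by
\[
\sigma(x,y,z,r) = (-x,\; y + nx,\; z + \pi,\; -r).
\]
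Let $P$ be the quotient. Its boundary is $T^3 \times \{1\}$.

For a knot $K \subset S^3$ let $E_K$ be its exterior. Choose coordinates $(x,z)$ on $\partial E_K$ for which the $x$-circles are meridians and the $z$-circles are Seifert longitudes. Let $y$ be the coordinate on the first factor of $S^1 \times E_K$, and set
\[
Y_K = P \cup_{T^3} (S^1 \times E_K).
\]
It has a double cover
\[
\widetilde{Y}_K = (S^1 \times E_K) \cup (T^3 \times [-1,1]) \cup (S^1 \times E_K),
\]
whose covering involution extends $\sigma$ and exchanges the two outer pieces.

Let $O$ be the unknot. Then $\widetilde{Y}_O = T^2 \times S^2$, and $\sigma$ is the product of the linear map $(x,y) \mapsto (-x,y+nx)$ with the antipodal map. In general, $Y_K$ is obtained from $Y_O$ by Fintushel--Stern knot surgery \cite{fist} on a fibre of $Y_O \to \RP^2$.

Let $\gamma \subset T^3 \times [-1,1]$ be the $x$-circle given by $y = z = 0$, $r = 1/2$. Give it a small tubular neighbourhood $U$ with normal coordinates $v = (y,z,r-1/2)$. We also regard $\gamma$ as a loop in $P$. For $\epsilon = 0,1$, let $P^\epsilon$ be the result of surgery on $\gamma \subset P$ with framing $\epsilon$. Define
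\[
Q_K^\epsilon = P^\epsilon \cup_{T^3} (S^1 \times E_K), \qquad Q_n = Q_O^0.
\]

\begin{lemma}\label{lem:qn}
The manifolds $Q_O^0$ and $Q_O^1$ are orientation preservingly diffeomorphic. The manifold $Q_n$ is an irreducible rational homology sphere with fundamental group $\Z_{2n}$. Its unique connected double cover $X_n$ satisfies {\rm (A1)} and {\rm (A2)}, and $\mathcal{T}(X_n)$ is a finite index subgroup of $\pi_0(\Diff(Q_n))$.
\end{lemma}
\begin{proof}
In $T^2 \times S^2$ we have $\gamma = \{ (x,0,p_0) \}$ for some $p_0 \in S^2$. Rotate each sphere $\{(x,y)\} \times S^2$ about the axis through $p_0$ by the angle $2y + nx$. This angle is $\sigma$-invariant, so the resulting diffeomorphism commutes with $\sigma$. It fixes $\gamma$ and changes its framing by $n$ full twists. Since $n$ is odd, this proves the first statement.

The group $\pi_1(Y_O)$ is the semidirect product $\Z^2 \rtimes \Z_2$. Here $\Z^2$ is generated by the $x$-circle $a = [\gamma]$ and the $y$-circle $b$, and $\Z_2$ acts by $a \mapsto -a + nb$, $b \mapsto b$. Killing $a$ leaves $\Z_n \times \Z_2 \cong \Z_{2n}$. Since $\chi(Y_O) = 0$, we have $\chi(Q_n) = 2$. So $Q_n$ is a rational homology sphere. A finite group is not a non-trivial free product. So any connected sum decomposition of $Q_n$ has a simply-connected summand with $b_2 = 0$, which is a homotopy sphere.

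The double cover $X_n$ has $H_1(X_n;\Z) = \Z_n$, with trivial action of $\sigma$. Also $H^2(X_n;\R) = H^2(T^2 \times S^2;\R)$, on which $\sigma$ acts as $-1$. This gives (A1) and (A2). Every diffeomorphism of $Q_n$ has two lifts to $X_n$, which differ by $\sigma$. At most one of them acts trivially on $H^2(X_n;\R)$. So $\mathcal{T}(X_n)$ is a subgroup of $\pi_0(\Diff(Q_n))$. It has finite index because a unimodular form of signature $(1,1)$ is preserved up to sign by only finitely many lattice automorphisms.
\end{proof}

\begin{lemma}\label{lem:q1}
$Q_1$ is diffeomorphic to $Q$.
\end{lemma}
\begin{proof}
For $n = 1$, the loops $\gamma$ and $\sigma\gamma$ represent a basis of $H_1(T^2;\Z)$. Choose a great circle $S^1 \subset S^2$ through $\pm p_0$. The hypersurface $M = T^2 \times S^1$ contains both loops. It divides $T^2 \times S^2$ into two copies of $T^2 \times D^2$, which are exchanged by $\sigma$. Surgery on the two loops with their product framings amounts to attaching $2$-handles along them to each of the two halves. So $X_1 = V \cup \sigma V$, where $V$ is $T^2 \times D^2$ with $2$-handles attached along $\gamma$ and $\sigma\gamma$, with product framings.

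In the Borromean diagram of $T^2 \times D^2$, these handles are $0$-framed meridians of the two dotted circles. Cancelling them leaves a $0$-framed unknot. So $V \cong S^2 \times D^2$, and $Q_1$ is the quotient of $V$ by the free orientation reversing involution $\sigma$ of $\partial V \cong S^2 \times S^1$.

By Tao's classification \cite{tao}, the quotient of $S^2 \times S^1$ by such an involution is either $\RP^2 \times S^1$ or the non-orientable $S^2$-bundle over $S^1$. The projection $M \to S^1$ is constant on each of the two loops, so it induces an equivariant map $\partial V \to S^1$, where $\sigma$ acts antipodally on $S^1$. Thus the double cover $\partial V \to \partial V/\sigma$ is pulled back from a double cover of a circle. This excludes $\RP^2 \times S^1$. Therefore $Q_1$ is the union of $S^2 \times D^2$ and an $S^2$-bundle over the M\"obius band. Every diffeomorphism of $S^2 \times S^1$ is isotopic to a linear bundle map \cite{glu}. So $Q_1$ is the sphere bundle of a rank $3$ vector bundle over $\RP^2$.

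Let $\xi$ be the tautological line bundle on $\RP^2$. There are two such sphere bundles with orientable total space, namely $Q = S(\xi \oplus \R^2)$ and $S(3\xi)$. Their stable tangent bundles are the pullbacks of $4\xi$ and $6\xi$. So the first is spin. The second is not, since it has a section and $w_2(6\xi) \neq 0$. The tangent bundle of $Y_O$ is the pullback of $T\RP^2 \oplus \xi \oplus \R$, so $Y_O$ is spin. Since $\gamma$ is non-zero in $H_1(Y_O;\Z_2)$, some spin structure on $Y_O$ extends over the surgery. So $Q_1$ is spin.
\end{proof}

Our next aim is to show that $Q_K^\epsilon \cong Q_n$ for many knots $K$. Frame the $x$-circles in $T^3 = \partial P^\epsilon$ by the vector field $\partial_y$, or equivalently by $\partial_z$. A properly embedded disc $D \subset P^\epsilon$ bounded by an $x$-circle then has a relative normal Euler number $e(D) \in \Z$.

\begin{lemma}\label{lem:discs}
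There are two disjoint properly embedded discs $D_+, D_- \subset P^\epsilon$, bounded by $x$-circles, with $e(D_+) + e(D_-) = 0$.
\end{lemma}
\begin{proof}
The surgery depends only on the homotopy class of the framing. So in this proof we may represent the framing $\epsilon$ by rotating the normal coordinates $(z,r-1/2)$ through the angle $\epsilon x$, leaving $y$ fixed. Let $\delta$ be the radius of $U$, and let $v_\pm \in S^2$ be the two poles on the $y$-axis. Let $D_\pm$ be the union of the disc $D^2 \times \{v_\pm\} \subset D^2 \times S^2$ and the annulus
\[
\{ y = \pm\delta, \; z = 0, \; 1/2 \le r \le 1 \},
\]
with the corner smoothed. These discs are disjoint, and they lie in the result of surgery on the collar $T^3 \times [1/4,1]$. The reflection $y \mapsto -y$ of the collar extends over the surgery. It reverses orientation, exchanges $D_+$ and $D_-$, and preserves $\partial_z$. Hence $e(D_+) = -e(D_-)$.
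\end{proof}

\begin{definition}
A knot $J$ is {\em evenly unknottable} if it has a diagram with a crossing such that changing the crossing gives the unknot, and the oriented smoothing of the crossing gives a two-component link with even linking number.
\end{definition}

\begin{theorem}\label{thm:std}
Let $K$ be any knot and let $J$ be evenly unknottable. Then for $\epsilon = 0,1$ there is an orientation preserving diffeomorphism $Q^\epsilon_{K \# J} \cong Q^\epsilon_K$.
\end{theorem}
\begin{proof}
We describe crossing changes by bands. Let $\beta$ be a band attached to $K$ compatibly with the orientation, and let $\lambda$ be its core. Push a finger of $K$ along $\beta$ from one end, and clasp it with $K$ at the other end. We fix the sign of the clasp and call the resulting knot $K_\beta$. Changing a crossing of the clasp gives back $K$. Smoothing that crossing gives the link $L_\beta$ obtained from $K$ by band surgery along $\beta$. Every crossing change has this form. By hypothesis, $K \# J = K_\beta$ for a band $\beta$ which lies in a ball meeting $K$ in an unknotted arc, and $L_\beta$ has even linking number.

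We claim that {\em passing $\beta$ through itself does not change the diffeomorphism type of $Q^\epsilon_{K_\beta}$}.

Let $H$ be the genus two handlebody formed by a tubular neighbourhood $\nu(K)$ and a $1$-handle $D^2 \times \lambda$ containing the band. Then $K_\beta$ lies in the interior of $H$. Let $E'$ be the closure of $S^3 \setminus H$. We have
\[
Q^\epsilon_{K_\beta} = Z \cup (S^1 \times E'), \qquad Z = P^\epsilon \cup \big( S^1 \times (H \setminus {\rm int}\, \nu(K_\beta)) \big).
\]
Passing $\beta$ through itself changes the embedding of the $1$-handle in $E_K$, but not the abstract pair $(H,K_\beta)$. Nor does it change the Seifert longitude of $K_\beta$ as a curve in $H$, because $K_\beta$ runs over the $1$-handle algebraically zero times. So $Z$ is unchanged.

Let $c \subset \partial H$ be the belt circle of the $1$-handle. Let $m_+, m_- \subset \partial H$ be meridians of $K$ on the two sides of the foot at which the finger starts. Then $c, m_+, m_-$ bound a pair of pants in $\partial H$. The meridian discs of $\nu(K)$ bounded by $m_\pm$ each meet $K_\beta$ once. So they give disjoint annuli joining $m_\pm$ to two meridians of $K_\beta$. Place the pair of pants and the annuli in the level $y = 0$. After an isotopy supported near $\partial P^\epsilon$, the discs $D_\pm$ of Lemma \ref{lem:discs} are bounded by these two meridians in that level. The union of the pair of pants, the two annuli and $D_\pm$ is an embedded disc in $Z$ bounded by $\{0\} \times c$. Push its interior off $\partial Z$. The vector field $\partial_y$ is normal to the pair of pants and to the annuli. So the normal Euler number of this disc relative to $\partial_y$ is $e(D_+) + e(D_-) = 0$.

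A neighbourhood of the disc is therefore a $2$-handle $\mathfrak{h}$, attached to $S^1 \times E'$ along $\{0\} \times c$ with the framing $\partial_y$. Let $Z'$ be the closure of $Z \setminus \mathfrak{h}$, so that
\[
Q^\epsilon_{K_\beta} = Z' \cup \big( (S^1 \times E') \cup \mathfrak{h} \big).
\]
Write $S^1 = I \cup I'$ as a union of two intervals, with $0$ in the interior of $I$. We have $E_K = E' \cup (D^2 \times \lambda)$, and $I \times D^2 \times \lambda$ is a $2$-handle attached to $S^1 \times E'$ along the same framed circle as $\mathfrak{h}$. Hence $(S^1 \times E') \cup \mathfrak{h}$ is the exterior in $S^1 \times E_K$ of the thickened arc $I' \times D^2 \times \lambda$. The manifold $Z'$ is glued to this exterior along the sides of the thickened arc and the remaining part of $S^1 \times \partial E_K$. Neither $Z'$ nor the gluing map depends on how the thickened arc is embedded.

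Suppose that two embeddings of $D^2 \times \lambda$ in $E_K$ differ by passing one strand through another. Then the two embeddings of $I' \times D^2 \times \lambda$ in $S^1 \times E_K$ are isotopic relative to their ends. Indeed, we can shrink $I'$ near the two strands and separate them in the $y$-direction while they pass. By isotopy extension, the two exteriors are diffeomorphic, compatibly with the gluing maps. This proves the claim.

The complement of an unknotted arc in a ball has fundamental group generated by a meridian. So by sliding one end of $\beta$ around $K$, by isotopies, and by passing $\beta$ through itself, we can make $\lambda$ parallel to a short subarc of $K$. The band then has some number $k$ of full twists, and $L_\beta$ has linking number $\pm k$. The two edges of the band lie on different components of $L_\beta$, so each passage of $\beta$ through itself changes the linking number by an even number. Therefore $k$ is even. Changing the crossing of a small curl in the band changes $k$ by $2$, so we can reduce to $k = 0$. In that case $K_\beta$ is isotopic to $K$.
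\end{proof}

We now choose the knots. Let $s_1,s_2$ be the standard generators of the braid group on three strands, and let $J$ be the closure of
\[
s_1^4 \, s_2^{-1} \, s_1 \, s_2^{-4}.
\]
This is a homogeneous braid with ten crossings whose closure is a knot. So $J$ is fibred of genus $4$ \cite{sta}. Replace the middle letter $s_1$ by $s_1^{-1}$. The relation $s_2^{-1} s_1^{-1} s_2^{-4} = s_1^{-4} s_2^{-1} s_1^{-1}$ shows that the result is $s_2^{-1} s_1^{-1}$, whose closure is the unknot. Deleting the letter instead gives $s_1^4 s_2^{-5}$, whose closure has linking number $2$. So $J$ is evenly unknottable. The same holds for its mirror image $\bar J$, which we orient by transporting the orientation of $J$. For $k \ge 1$, put
\[
K_k = \#^k (J \# \bar J).
\]
This is a fibred knot of genus $8k$. It is positive amphichiral, meaning that some orientation reversing diffeomorphism of $S^3$ preserves $K_k$ together with its orientation. Theorem \ref{thm:std} and Lemma \ref{lem:qn} give
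\begin{equation}\label{equ:std}
Q^0_{K_k} \cong Q_n \cong Q^1_{K_k}.
\end{equation}

Let $T \in H_2(\widetilde{Y}_K;\Z)$ be the class of an $(x,y)$-torus. We use the same letter for its Poincar\'e dual. The next result is a Real version of Taubes' non-vanishing theorem, compare \cite{tiwa,nak3}. We include the proof in order to identify the chamber.

\begin{propos}\label{prop:taubes}
Let $K$ be a fibred knot of genus $g \ge 1$. Then $\widetilde{Y}_K$ satisfies {\rm (A1)} and {\rm (A2)}, it has $b_1 = 2$, and $\gamma$ satisfies {\rm (B1)}. For a suitable orientation of $T$, there exists $\s \in \mathcal{S}(\widetilde{Y}_K)$ with
\[
c_1(\s) = -(4g-2)T, \qquad SW(\widetilde{Y}_K,\s) = 1.
\]
\end{propos}
\begin{proof}
There is a map $E_K \to E_O$ which is the identity on the boundary and an isomorphism on homology. It induces an equivariant homology isomorphism $\widetilde{Y}_K \to T^2 \times S^2$. In the notation of Lemma \ref{lem:qn}, the class $a - \frac{n-1}{2} b$ and its image under $\sigma$ form a basis of $H_1(T^2;\Z)$. This gives (A1), (A2) and the first part of (B1). The coordinate $x$ extends to the fibration $E_K \to S^1$. So it extends over $\widetilde{Y}_K$, with $x \circ \sigma = -x$. Then $e^{ix}$ is a Real gauge transformation of degree one on $\gamma$.

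The form $\omega = dy \wedge dx + dr \wedge dz$ on $T^3 \times [-1,1]$ is symplectic and satisfies $\sigma^*\omega = -\omega$. We orient all of our manifolds by $\omega^2$. The monodromy of $K$ can be taken to be area preserving and equal to the identity near the boundary. So there is a closed $2$-form $\Omega$ on $E_K$ which is an area form on each fibre and continues $dr \wedge dz$ across the boundary. Extend $\omega$ over one copy of $S^1 \times E_K$ as $dy \wedge dx + \Omega$, and over the other by requiring $\sigma^*\omega = -\omega$. This makes $\widetilde{Y}_K$ symplectic.

The class $T$ is represented by a symplectic torus of square zero, and we give it the symplectic orientation. The two copies of the fibre of $K$ at $x = y = 0$, together with the annulus $\{x = y = 0\}$, form a symplectic surface $G$ of genus $2g$. We have $G^2 = 0$ and $G \cdot T = 1$. By the adjunction formula for $T$ and $G$, the canonical class is $(4g-2)T$.

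Choose an $\omega$-compatible almost complex structure for which $\sigma$ is antiholomorphic, by applying the polar decomposition to an invariant metric. The associated metric is invariant, and $\omega$ is self-dual and harmonic. Pullback by $\sigma$, followed by complex conjugation, makes the canonical spin$^c$-structure $\s$ Real. We have $c_1(\s) = -(4g-2)T$, and the canonical connection $A_0$ is Real.

Consider the perturbation $\eta = iF_{A_0}^+ + \mu\omega$, which satisfies $\sigma^*\eta = -\eta$. Taubes \cite{tau} shows that for large $\mu > 0$ the ordinary equations have exactly one solution up to gauge, and that it is non-degenerate. It consists of $A_0$ and a constant real multiple of the canonical spinor, so it is Real. A gauge transformation relating two irreducible Real solutions is Real. The Real linearisation is the restriction of the ordinary one to the fixed subspace of an involution, so it is invertible. Hence the Real moduli space is a single regular point.

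Finally, $c_1(\s) \cdot [\omega] < 0$. So the harmonic form in the definition of admissibility is a negative multiple of $\omega$. Since $[iF_{A_0}] = 2\pi c_1(\s)$, we have
\[
2\pi c_1(\s) \cdot [\omega] - \int \eta \wedge \omega = -\mu \int \omega^2 < 0.
\]
So Taubes' pair is admissible and $SW(\widetilde{Y}_K,\s) = 1$.
\end{proof}

\begin{theorem}\label{thm:nonzero}
For each $k \ge 1$ there exist $f_k \in \mathcal{T}(X_n)$ and $\s_k \in \mathcal{S}(X_n)$ such that $sw_{\s_k}(f_k) = 1$ and $c_1(\s_k)$ is divisible by $32k - 2$ in $H^2(X_n;\Z)/{\rm torsion}$.
\end{theorem}
\begin{proof}
Let $K = K_k$. Since $K$ is positive amphichiral, $E_K$ has an orientation reversing diffeomorphism $\varphi$ which preserves the longitude and reverses the meridian. After an isotopy, $\varphi$ is given on a collar of the boundary by $(x,z) \mapsto (-x,z)$. The map
\[
\iota(x,y,z,r) = (-x,-y,z,r)
\]
of $T^3 \times [-1,1]$ commutes with $\sigma$. Extend it over one copy of $S^1 \times E_K$ as $(y,e) \mapsto (-y,\varphi(e))$, and over the other by equivariance. This gives an equivariant diffeomorphism $\iota$ of $\widetilde{Y}_K$. It preserves the orientation and the non-zero isotropic class $T$, so it acts trivially on $H^2(\widetilde{Y}_K;\R)$. In the coordinates $v = (y,z,r-1/2)$ on $U$, it satisfies (B2).

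The manifolds $X^0,X^1$ of Theorem \ref{thm:surg} are connected double covers of $Q^0_K, Q^1_K$. By (\ref{equ:std}), both are equivariantly diffeomorphic to $X_n$. In particular they satisfy (A2). Let $\s$ be the Real spin$^c$-structure of Proposition \ref{prop:taubes}. Theorem \ref{thm:surg} gives
\[
sw_{\s^0}(\iota^0) + sw_{\s^1}(\iota^1) = 1.
\]
So $sw_{\s^\epsilon}(\iota^\epsilon) = 1$ for one value of $\epsilon$. Transport $\iota^\epsilon$ and $\s^\epsilon$ to $X_n$ to obtain $f_k$ and $\s_k$. The class $T$ is represented by a torus disjoint from $U \cup \sigma U$, so it defines an integral class on $X^\epsilon$. Since $K$ has genus $8k$, we have $c_1(\s^\epsilon) = -(32k-2)T$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:mainn}]
The classes $c_1(\s_k)$ are non-zero and have unbounded divisibility. So infinitely many of the $\s_k$ are distinct. By Theorem \ref{thm:nonzero}, the image of
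\[
sw : \mathcal{T}(X_n) \to \bigoplus_{\s \in \mathcal{S}(X_n)} \Z_2
\]
is not contained in any finite partial sum. Hence it is infinite. The finite index subgroup $\mathcal{T}'(X_n)$ of Theorem \ref{thm:int} therefore also has infinite image. The image of $\mathcal{T}'(X_n)$ in $\bigoplus_\s \Z$ is a subgroup of a countable free abelian group, so it is free abelian. It has infinite rank, because it has an infinite quotient of exponent two. By Lemma \ref{lem:qn}, $\mathcal{T}'(X_n)$ has finite index in $\pi_0(\Diff(Q_n))$. This proves Theorem \ref{thm:mainn}, with $Q_1 = Q$ by Lemma \ref{lem:q1}. A finite index subgroup of a finitely generated group is finitely generated, so Theorem \ref{thm:main} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:psc}]
Metrics on $Q$ are the same as invariant metrics on $X_1$. By Theorem \ref{thm:hom}, elements of $\mathcal{T}(X_1)$ with different values of $sw$ pull $g_Q$ back to different path components of the space of metrics of non-negative scalar curvature. We have just seen that $sw$ takes infinitely many values. Each of the three other spaces in the statement lies in this space and contains the orbit of $g_Q$.
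\end{proof}

\end{document}
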